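\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\D}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\E}{\mathrm E}
\newcommand{\XW}{X^{\mathrm W}}
\newcommand{\XK}{X^{\mathrm K}}

\title[The inviscid limit in nonlinear acoustics]{A short proof of the inviscid limit for the Westervelt and Kuznetsov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaltenbacher and Nikoli\'c showed that, on bounded domains, solutions of the Westervelt and Kuznetsov equations converge at a linear rate in the energy norm as the sound diffusivity vanishes. We give one short proof for both equations. The viscous solution is constructed as a perturbation of the inviscid one, and a single low-order estimate yields its existence together with the rate. The argument needs no linearized theory, no contraction estimate, and no high-order bound for the viscous problem. For the Kuznetsov equation we obtain the rate in a stronger norm, and we identify two compatibility conditions without which the solutions in the original statement do not exist.
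\end{abstract}

\maketitle

\section{Introduction}

This note deals with the Westervelt equation
\begin{equation}\label{West}
p_{tt}-c^2\D p-b\D p_t=\tfrac k2(p^2)_{tt}
\end{equation}
and the Kuznetsov equation
\begin{equation}\label{Kuz}
\psi_{tt}-c^2\D\psi-b\D\psi_t=\tfrac12\bigl(\kappa\psi_t^2+\sigma|\nabla\psi|^2\bigr)_t
\end{equation}
in the limit $b\to0^+$. Both describe intense ultrasound, where $b$ is small, and one would like to know the error made by dropping the damping. Kaltenbacher and Nikoli\'c \cite{KN} showed that it is $O(b)$ in the energy norm. Most of their work goes into bounding the viscous solutions, uniformly in $b$, in the high-order norms that the hyperbolic problem requires.

We show that these bounds can be avoided. We first find the solution $\psi$ for $b=0$ and then seek the viscous solution in the form $\psi+bu$. The nonlinear terms in the equation for $u$ carry a factor $b$, just as the damping does, and the damping controls them uniformly. A low-order bound on $u$ then gives existence and the rate at once. The Westervelt equation follows by differentiation in time.

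Section~\ref{Sec:Setting} contains the setting, earlier work, and a summary of the results. We solve the inviscid problem in Section~\ref{Sec:Inviscid} and bound $u$ in Section~\ref{Sec:Error}. The limit theorems for the two equations are deduced in Sections~\ref{Sec:West} and~\ref{Sec:Kuz}.

\section{Models and problem setting}\label{Sec:Setting}

In \eqref{West} and \eqref{Kuz}, $p$ is the acoustic pressure, $\psi$ the velocity potential, $c>0$ the speed of sound, $b\ge0$ the sound diffusivity, and $k,\kappa,\sigma\in\mathbb R$. We pose both equations on $\Omega\times(0,T)$ with homogeneous Dirichlet conditions, where $\Omega\subset\mathbb R^n$, $n\le3$, is a bounded $C^3$ domain. Taking $ct$ as the time variable changes $(b,\kappa,\sigma)$ into $(b/c,c\kappa,\sigma/c)$, so we assume $c=1$. Then \eqref{Kuz} reads
\begin{equation}\label{K}
\psi_{tt}-\D\psi-b\D\psi_t=Q(\psi,\psi_t),\qquad Q(u,v)=\kappa u_tv_t+\sigma\nabla u\cdot\nabla v .
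\end{equation}

\subsection{Related literature}
For fixed $b>0$, global small solutions were obtained in \cite{KL,MU}. The inviscid Westervelt equation was solved locally in \cite{DGS}. The closest work to ours is \cite{KN}; all statement numbers and comments below refer to its arXiv version. For each equation, it develops a high-order theory for a linearization, proves a self-mapping property and a contraction estimate, and then compares solutions. The extensions to nonlocal damping in \cite{KMN1,KMN2} follow the same plan.

Our tools are known. Estimating time derivatives and recovering spatial ones by elliptic regularity is the method of Dafermos and Hrusa \cite{DH}. Regularizing a wave equation by higher-order terms is classical; cf.\ \cite{Sh}. Perturbing a smooth solution, so that a small error pays for negative powers of the parameter, goes back at least to Strang \cite{St}; see \cite{GG} for viscous limits and \cite{DN} for discretizations of \eqref{Kuz}. From \cite{KN} we take the first-order case of \eqref{relax}, the integration by parts in \eqref{energy}, and the use of Agmon's inequality to exclude degeneracy.

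\subsection{Main contributions}
We prove the main results of \cite{KN}, Theorems~5.1 and~7.1 there:
\[
\|p^{(b)}-p^{(0)}\|_\E\lesssim b,\qquad \|\psi^{(b)}-\psi^{(0)}\|_\E\lesssim b,
\]
where $\|v\|_\E=\|v_t\|_{L^\infty(L^2)}+\|\nabla v\|_{L^\infty(L^2)}$. Existence and uniqueness on an interval independent of $b$ are included. The proof consists of two a priori estimates and a uniqueness argument. All three use the same energy identity, and no spatial derivative is commuted through the equation.

For the Westervelt equation we cover all data and final times allowed in \cite{KN}. A short supplement, which is not needed for the rate, also recovers the uniform high-order bound of \cite[Theorem~4.1]{KN}.

For the Kuznetsov equation we obtain in addition $\|\psi_t^{(b)}-\psi_t^{(0)}\|_\E\lesssim b$. Here the original statement needs a correction. When $\sigma\ne0$, the solutions asserted in \cite[Theorem~6.1]{KN} can exist only under two compatibility conditions, which do not follow from the hypotheses there. We assume these conditions. Our theorem thus contains every case of \cite[Theorem~7.1]{KN} in which the solutions it refers to exist. Section~\ref{Sec:Kuz} gives the proof of this and a counterexample.

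\subsection{Notation and basic inequalities}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$, and $\|\cdot\|_j$ for the norm of $H^j(\Omega)$. Set $V^j=H^j\cap H_0^1$ and, for $j\in\{3,4\}$, $H^j_\diamondsuit=\{v\in V^j:\D v\in V^1\}$. With time interval $(0,T)$, our solution spaces are
\[
X_0=W^{1,\infty}(V^3)\cap W^{2,\infty}(V^2)\ \subset\ X=W^{1,\infty}(V^2)\cap H^2(V^1)\cap W^{2,\infty}(L^2).
\]
A number $M\ge1$ will bound $T$, $b$, and a lower-order norm of the data. We write $x\lesssim y$ if $x\le Cy$, where $C$ is a polynomial in $M$ whose coefficients depend only on $\Omega,k,\kappa,\sigma$. A quantity is \emph{small} if it is at most $1/C$ for a suitable such $C$.

We use the Poincar\'e inequality, the embedding $H^1\subset L^6$, the Gagliardo--Nirenberg and Agmon inequalities
\begin{equation}\label{interp}
\|g\|_{L^3}\lesssim\|g\|^{1/2}\|g\|_1^{1/2},\qquad \|g\|_{L^\infty}\lesssim\|g\|_1^{1/2}\|g\|_2^{1/2},
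\end{equation}
and elliptic regularity: $\|g\|_{j+2}\lesssim\|\D g\|_j$ for $g\in V^1$ and $j\in\{0,1\}$; see \cite[Theorem~8.13]{GT}. By \eqref{interp} and H\"older's inequality, $H^2$ is an algebra and
\begin{equation}\label{prod}
\|fg\|_j\lesssim\|f\|_1\|g\|_j^{1/2}\|g\|_{j+1}^{1/2},\qquad j\in\{0,1\}.
\end{equation}

For $\tau>0$, the solution of $y+\tau y_t=f$ is $y(t)=e^{-t/\tau}y(0)+\tau^{-1}\int_0^te^{-(t-s)/\tau}f(s)\,\mathrm ds$. Using this formula $m\in\{1,2\}$ times gives, in any Banach space $B$,
\begin{equation}\label{relax}
\sup_{[0,t]}\bigl(\|y\|_B+\tau\|y_t\|_B\bigr)\lesssim\sum_{j<m}\tau^j\|\partial_t^jy(0)\|_B+\sup_{[0,t]}\|(1+\tau\partial_t)^my\|_B .
\end{equation}

Finally, let
\[
L_\phi w=w_{tt}-\D w-Q(\phi,w_t)=(1-\kappa\phi_t)w_{tt}-\sigma\nabla\phi\cdot\nabla w_t-\D w .
\]
Since $2w_t\nabla w_t=\nabla(w_t^2)$, integration by parts gives for $\phi,w\in X$ the energy identity
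\begin{equation}\label{energy}
\ddt\int_\Omega\bigl((1-\kappa\phi_t)w_t^2+|\nabla w|^2\bigr)=2(L_\phi w,w_t)-\int_\Omega(\kappa\phi_{tt}+\sigma\D\phi)\,w_t^2 .
\end{equation}

\section{Energy analysis of the inviscid problem}\label{Sec:Inviscid}

Given data $(\psi_0,\psi_1)$, put $\alpha_0=1-\kappa\psi_1$. For $b=0$, equation \eqref{K} prescribes the next two time derivatives at $t=0$:
\begin{equation}\label{psi23}
\begin{aligned}
\alpha_0\psi_2&=\D\psi_0+\sigma\nabla\psi_0\cdot\nabla\psi_1,\\
\alpha_0\psi_3&=\D\psi_1+\kappa\psi_2^2+\sigma|\nabla\psi_1|^2+\sigma\nabla\psi_0\cdot\nabla\psi_2 .
\end{aligned}
\end{equation}
We assume that, for some $R>0$,
\begin{equation}\label{A}\tag{A}
\begin{gathered}
\psi_0,\psi_1\in V^3,\quad\psi_2\in V^2,\quad\psi_3\in V^1,\qquad\alpha_0\ge\tfrac12,\qquad T\le M,\\
\|\psi_0\|_3+\|\psi_1\|_2+\|\psi_2\|_1\le M,\qquad\|\psi_1\|_3+\|\psi_2\|_2+\|\psi_3\|_1\le R .
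\end{gathered}
\end{equation}
The following local existence result is of classical type, and we prove it in full.

\begin{proposition}\label{Prop:Inviscid}
Let \eqref{A} hold and let $RT$ be small. Then \eqref{K} with $b=0$ and data $(\psi_0,\psi_1)$ has a solution $\psi\in X_0\cap W^{3,\infty}(V^1)$ such that, a.e.\ in $(0,T)$,
\begin{gather}
1-\kappa\psi_t\ge\tfrac13,\qquad\|\psi\|_3+\|\psi_t\|_2+\|\psi_{tt}\|_1\lesssim1,\label{low}\\
\|\D\psi\|_2+\|\psi_t\|_3+\|\psi_{tt}\|_2+\|\psi_{ttt}\|_1\lesssim R.\label{high}
\end{gather}
\end{proposition}

\begin{proof}
Write $\alpha=1-\kappa\psi_t$, $w=\psi_{ttt}$, and $F=\psi_{tt}-Q(\psi,\psi_t)$. The equation is $\D\psi=F$, and
\begin{align*}
F_t&=\alpha w-\sigma\nabla\psi\cdot\nabla\psi_{tt}-\kappa\psi_{tt}^2-\sigma|\nabla\psi_t|^2,\\
F_{tt}&=\alpha w_t-\sigma\nabla\psi\cdot\nabla w-3\kappa\psi_{tt}w-3\sigma\nabla\psi_t\cdot\nabla\psi_{tt}.
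\end{align*}
For $0<\eps\le\min\{1,1/R\}$ we solve, with the same data,
\begin{equation}\label{reg}
(1+\eps\partial_t)^2\D\psi=F+2\eps\D\psi_1 .
\end{equation}
The operator acting on $\psi_{tt}$ is $\alpha-\eps^2\D$, an isomorphism $V^3\to H^1$ when $\min\alpha>0$. Hence \eqref{reg} is an ordinary differential equation for $(\psi,\psi_t)$, with a smooth vector field on the open subset $\{\min\alpha>0\}$ of $V^3\times V^3$. It has a maximal solution, which is smooth in time.

\smallskip\noindent\textbf{Initial values.}
Let $z_j=\partial_t^j\psi(0)$, $d_2=z_2-\psi_2$, and $d_3=z_3-\psi_3$. At $t=0$, equation \eqref{reg} and its first two time derivatives give
\begin{align*}
\alpha_0d_2-\eps^2\D z_2&=0,\\
\alpha_0d_3-\eps^2\D z_3&=2\eps\D z_2+\kappa(z_2+\psi_2)d_2+\sigma\nabla\psi_0\cdot\nabla d_2,\\
\alpha_0z_4-\eps^2\D z_4&=\D z_2+2\eps\D z_3+3\kappa z_2z_3+3\sigma\nabla\psi_1\cdot\nabla z_2+\sigma\nabla\psi_0\cdot\nabla z_3 .
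\end{align*}
Testing the first line with $d_2$ gives $\|d_2\|+\eps\|d_2\|_1\lesssim\eps^2\|\D\psi_2\|\lesssim\eps^2R$. So $\|z_2\|_1\lesssim1$ and, by that line, $\|\D z_2\|+\eps\|\D z_2\|_1\lesssim R$. The second right-hand side is therefore $\lesssim\eps R$ in $L^2$. Testing with $d_3$ and using $\|\psi_3\|_1\le R$ gives $\|d_3\|+\eps\|d_3\|_1\lesssim\eps R$, whence $\|z_3\|_1+\eps\|\D z_3\|\lesssim R$. The third right-hand side is then $\lesssim R$ in $L^2$, and we test with $z_4$. Altogether,
\begin{equation}\label{init}
\|z_2\|_2+\eps\|z_2\|_3+\|z_3\|_1+\eps\|z_3\|_2+\|z_4\|+\eps\|z_4\|_1\lesssim R .
\end{equation}

\smallskip\noindent\textbf{Elliptic estimate.}
For $t\le T$ in the interval of existence, with suprema over $[0,t]$, set
\[
Y=\sup\bigl(\|w_t\|+\eps\|w_t\|_1+\|w\|_1\bigr),\qquad N=Y+\sup\bigl(\|\psi_{tt}\|_2+\|\psi_t\|_3+\eps\|\psi_{tt}\|_3\bigr).
\]
Suppose that $tN\le\theta$, where $\theta\le1$ is small. Integration in time gives \eqref{low} on $[0,t]$, and then \eqref{prod} yields
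\[
\|F\|_2\lesssim N,\quad\|F_{tt}\|\lesssim Y+\|\psi_{tt}\|_1^{1/2}\|\psi_{tt}\|_2^{1/2},\quad\|F_t\|_1\lesssim Y+\|\psi_{tt}\|_2+\|\psi_t\|_2^{1/2}\|\psi_t\|_3^{1/2}.
\]
We apply \eqref{relax} to $(1+\eps\partial_t)^2\D\psi_{tt}=F_{tt}$ in $L^2$ and to $(1+\eps\partial_t)^2\D\psi_t=F_t$ in $H^1$. By \eqref{init} and Young's inequality,
\begin{align*}
\sup\|\psi_{tt}\|_2&\lesssim R+Y+\sup\|\psi_{tt}\|_1\lesssim R+Y,\\
\sup\bigl(\|\psi_t\|_3+\eps\|\psi_{tt}\|_3\bigr)&\lesssim R+Y+\sup\|\psi_t\|_2\lesssim R+Y,
\end{align*}
where the last step in each line is an integration in time. Thus $N\lesssim R+Y$.

\smallskip\noindent\textbf{Energy estimate.}
Differentiating \eqref{reg} three times gives
\[
L_\psi w-2\eps\D w_t-\eps^2\D w_{tt}=4Q(\psi_t,w)+3Q(\psi_{tt},\psi_{tt}).
\]
The right-hand side is $\lesssim N^2$ in $L^2$, because $\psi_{tt},\nabla\psi_t$ are $\lesssim N$ in $L^\infty$ and $w,\nabla\psi_{tt}$ are $\lesssim N$ in $L^4$. By \eqref{reg} we also have $\|\D\psi-F\|_1\lesssim\eps N$, so
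\[
\int_\Omega|\D\psi|\,w_t^2\le\|F\|_{L^\infty}\|w_t\|^2+\|\D\psi-F\|_{L^3}\|w_t\|_{L^6}\|w_t\|\lesssim N^3 .
\]
Hence \eqref{energy} gives
\[
\ddt\int_\Omega\bigl(\alpha w_t^2+|\nabla w|^2+\eps^2|\nabla w_t|^2\bigr)\lesssim N^3 .
\]
With \eqref{init} we obtain $N^2\lesssim R^2+Y^2\lesssim R^2+\theta N^2$. Fixing $\theta$ small gives $N\lesssim R$, and so $tN\le\theta/2$ if $RT$ is small.

Since $tN$ is continuous and vanishes at $t=0$, the assumption $tN\le\theta$ never fails. In particular $(\psi,\psi_t)$ stays Lipschitz in $V^3\times V^3$ with $\alpha\ge\frac13$, so the solution exists on $[0,T]$.

\smallskip\noindent\textbf{The limit $\eps\to0$.}
A subsequence converges weakly-$\star$ in $X_0\cap W^{3,\infty}(V^1)$ and, by the Arzel\`a--Ascoli theorem, strongly in $C^2([0,T];H^1)$. The limit attains the data, satisfies $\D\psi=F$, and inherits the bounds.
\end{proof}

\section{Uniform bounds for the scaled error}\label{Sec:Error}

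We now construct the viscous solution. We allow an $O(b)$ shift of the first datum, which will be used for the Westervelt equation.

\begin{proposition}\label{Prop:Error}
Let \eqref{A} hold, let $RT$ be small, and let $\psi$ be given by Proposition~\ref{Prop:Inviscid}. For $b\in(0,M]$ and $\lambda\in\{0,1\}$, equation \eqref{K} with data $(\psi_0-\lambda b\psi_1,\psi_1)$ has a unique solution $\phi\in X$. It satisfies $1-\kappa\phi_t\ge\frac14$, $\|\phi\|_X\lesssim1$, and
\begin{equation}\label{rate}
\|\phi-\psi\|_\E+\|\phi_t-\psi_t\|_\E\lesssim Rb .
\end{equation}
For $b=0$, the solution $\psi$ is unique in $X_0$.
\end{proposition}

\begin{proof}
The function $\phi=\psi+bu$ solves the problem if and only if
\begin{equation}\label{u}
L_\phi u-b\D u_t=\D\psi_t+Q(u,\psi_t),\qquad(u,u_t)(0)=(-\lambda\psi_1,0).
\end{equation}
Write $v=u_t$ and $\alpha=1-\kappa\phi_t$. Let $P$ be the $L^2$ projection onto the first $j$ Dirichlet eigenfunctions of $-\D$. We apply $P$ to the equation and the data in \eqref{u}, and seek $u$ in the range of $P$. Since $P$ commutes with $\D$ on $V^2$, the projected equation is
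\begin{equation}\label{Gal}
(1+b\partial_t)\D u=P\bigl[\alpha v_t-\sigma\nabla\phi\cdot\nabla v-\kappa v\psi_{tt}-\sigma\nabla u\cdot\nabla\psi_t-\D\psi_t\bigr].
\end{equation}
While $\min\alpha>0$, this is a system of ordinary differential equations whose coefficients are Lipschitz in $t$. Its maximal solution is locally $W^{3,\infty}$ in time.

Let $\mu=\|\psi_1\|_2+RT$. Testing \eqref{Gal} at $t=0$ with $v_t(0)$ shows that $\|u(0)\|_2+\|v_t(0)\|\lesssim\mu$. With suprema and time norms over $[0,t]$, set
\[
Y=\sup\bigl(\|v_t\|+\|v\|_1\bigr)+\sqrt b\,\|v_t\|_{L^2(H^1)},\qquad N=Y+\sup\bigl(\|u\|_2+b\|v\|_2\bigr).
\]
Suppose that $t^{1/4}N\le\theta$, where $\theta\le1$ is small. We will show that $N\lesssim\mu$.

\smallskip\noindent\textbf{Interpolation.}
Since $v(0)=0$, we have $\sup\|v\|_1\le\|v_t\|_{L^1(H^1)}\le(t/b)^{1/2}N$. Therefore
\[
b^2\|v\|_1\|v\|_2\le\sqrt{bt}\,N^2,\qquad b\int_0^t\|v\|_1\|v\|_2\le tN^2,\qquad b\int_0^t\|v_t\|\,\|v_t\|_1\le\sqrt{bt}\,N^2 .
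\]
By \eqref{interp}, this gives the key bound
\begin{equation}\label{key}
b\|v\|_{L^\infty(L^\infty)}+b\|\nabla v\|_{L^\infty(L^3)}+\sqrt b\,\|\nabla v\|_{L^2(L^3)}+\sqrt b\,\|v_t\|_{L^2(L^3)}\lesssim t^{1/4}N\le\theta .
\end{equation}
In particular, \eqref{low} implies $\frac14\le\alpha\lesssim1$.

\smallskip\noindent\textbf{Elliptic estimate.}
We bound the bracket in \eqref{Gal} in $L^2$. By \eqref{low}, the terms $\alpha v_t$, $\nabla\psi\cdot\nabla v$, and $v\psi_{tt}$ are $\lesssim Y$. By \eqref{key}, $b\|\nabla u\cdot\nabla v\|\lesssim\theta N$. Integrating in time and using \eqref{high}, we get $\|\D\psi_t\|\lesssim\mu$ and
\[
\|\nabla u\cdot\nabla\psi_t\|\lesssim\|u(0)\|_2\|\psi_t\|_2+tY\|\psi_t\|_3\lesssim\mu+Y .
\]
Hence \eqref{relax} with $\tau=b$ gives $N\lesssim\mu+Y+\theta N$.

\smallskip\noindent\textbf{Energy estimate.}
The time derivative of the projected equation \eqref{u} is
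\[
PL_\phi v-b\D v_t=P\bigl[\D\psi_{tt}+2Q(v,\psi_t)+Q(u,\psi_{tt})+bQ(v,v)\bigr].
\]
By \eqref{energy},
\begin{align*}
\ddt\int_\Omega\bigl(\alpha v_t^2+|\nabla v|^2\bigr)&+2b\|\nabla v_t\|^2\\
&=\bigl(2\D\psi_{tt}+4Q(v,\psi_t)+2Q(u,\psi_{tt})-(\kappa\psi_{tt}+\sigma\D\psi)v_t,\;v_t\bigr)\\
&\quad+b\bigl(\kappa v_t^2+2\sigma|\nabla v|^2-\sigma v_t\D u,\;v_t\bigr).
\end{align*}
The first term on the right is $\lesssim RN+RN^2$. Indeed, by \eqref{high}, $\D\psi_{tt}$ is $\lesssim R$ in $L^2$, the functions $\psi_{tt},\nabla\psi_t,\D\psi$ are $\lesssim R$ in $L^\infty$, and $\psi_{ttt},\nabla\psi_{tt}$ are $\lesssim R$ in $L^4$. By H\"older's inequality and \eqref{key}, the time integral of the second term is
\[
\lesssim\bigl\||v_t|+|\nabla v|+|\D u|\bigr\|_{L^\infty(L^2)}\cdot\sqrt b\,\bigl\||v_t|+|\nabla v|\bigr\|_{L^2(L^3)}\cdot\sqrt b\,\|v_t\|_{L^2(L^6)}\lesssim\theta N^2 .
\]
Together with the elliptic estimate, this yields
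\[
N^2\lesssim\mu^2+\mu N+(RT+\theta)N^2 .
\]
For small $\theta$ and $RT$ we conclude that $N\lesssim\mu$. Since $\|\psi_1\|_2\le M^{3/4}R^{1/4}$, it follows that $t^{1/4}N\lesssim(RT)^{1/4}$, and so $t^{1/4}N\le\theta/2$ if $RT$ is small. By continuity, the Galerkin solution exists on $[0,T]$ and satisfies $N\lesssim\mu\lesssim\min\{1,R\}$ there.

\smallskip\noindent\textbf{The limit $j\to\infty$.}
We have $b\|u\|_X+\|u\|_\E+\|u_t\|_\E\lesssim N$. For fixed $b$, a subsequence therefore converges weakly-$\star$ in $X$ and, by the Arzel\`a--Ascoli theorem, strongly in $C^1([0,T];H^1)$. Each quadratic term in \eqref{Gal} has a strongly convergent factor, so the limit solves \eqref{u}. It inherits the bounds, which give \eqref{rate} and the other two estimates.

\smallskip\noindent\textbf{Uniqueness.}
For $b=0$ put $\phi=\psi$. If $\chi$ is another solution with the same data, then $w=\phi-\chi$ satisfies $L_\phi w-b\D w_t=Q(w,\chi_t)$. By \eqref{energy},
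\[
\ddt\int_\Omega\bigl(\alpha w_t^2+|\nabla w|^2\bigr)+2b\|\nabla w_t\|^2=\int_\Omega\bigl(g\,w_t^2+2\sigma w_t\nabla\chi_t\cdot\nabla w\bigr),
\]
where $g=2\kappa\chi_{tt}-\kappa\phi_{tt}-\sigma\D\phi$. If $b=0$ and $\chi\in X_0$, then $g$ and $\nabla\chi_t$ are bounded. If $b>0$ and $\chi\in X$, then $g\in L^\infty(L^2)$ and $\nabla\chi_t\in L^\infty(L^4)$. By \eqref{prod} and Young's inequality, the right-hand side is then at most
\[
K\bigl(\|w_t^2\|+\|\nabla w\|^2\bigr)\le b\|\nabla w_t\|^2+K'\bigl(\|w_t\|^2+\|\nabla w\|^2\bigr)
\]
with constants depending on $b$, $\phi$, and $\chi$. In both cases Gronwall's inequality gives $w=0$.
\end{proof}

\section{The inviscid limit for the Westervelt equation}\label{Sec:West}

As in \cite{KN}, let $\XW=L^\infty(H^3_\diamondsuit)\cap W^{1,\infty}(V^2)\cap H^2(V^1)$.

\begin{theorem}\label{Thm:West}
Let $(p_0,p_1)\in H^3_\diamondsuit\times V^2$ and assume that
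\[
1-kp_0\ge\tfrac12,\qquad\|p_0\|_2+\|p_1\|_1\le M,\qquad\|p_0\|_3+\|p_1\|_2\le R,\qquad T\le M.
\]
If $RT$ is small, then for each $b\in[0,M]$ equation \eqref{West} with data $(p_0,p_1)$ has a unique solution $p^{(b)}\in\XW$, and
\[
\|p^{(b)}-p^{(0)}\|_\E\lesssim Rb .
\]
Moreover, $\|p^{(b)}\|_{\XW}+\sqrt b\,\|p^{(b)}_t\|_{L^2(H^3)}\lesssim R$.
\end{theorem}

\begin{proof}
Take $\kappa=k$, $\sigma=0$, $\psi_1=p_0$, and define $\psi_0\in V^3$ by $\D\psi_0=(1-kp_0)p_1$. Then $\psi_2=p_1$ and $\psi_3=(\D p_0+kp_1^2)/\alpha_0\in V^1$. By \eqref{prod}, assumption \eqref{A} holds with bounds $M'\lesssim1$ and $R'\lesssim R$. Integrated once in time, \eqref{West} becomes
\[
(1-kp)p_t-b\D p-\D\Bigl(\psi_0-bp_0+\int_0^tp\,\mathrm ds\Bigr)=0,\qquad p(0)=p_0 .
\]
This is the problem of Proposition~\ref{Prop:Error}, with $\lambda=1$, for $\phi=\psi_0-bp_0+\int_0^tp\,\mathrm ds$. So $p^{(b)}=\phi_t$ and $p^{(0)}=\psi_t$ solve the integrated equation, and \eqref{rate} gives the rate. Any solution in $\XW$ has its potential in $X_0$ and hence equals $p^{(b)}$.

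\smallskip\noindent\textbf{Additional regularity.}
It remains to show that $p^{(b)}\in\XW$ with the stated bound. We apply the multiplier of \cite[Section~3]{KN} directly to the nonlinear Galerkin system
\[
p_{tt}=P\bigl[a(\D p+b\D p_t+kp_t^2)\bigr],\qquad a=(1-kp)^{-1},\qquad(p,p_t)(0)=(Pp_0,Pp_1).
\]
For large $j$ we have $1-kPp_0\ge\frac25$. Let $N=\sup_{[0,t]}(\|p\|_3+\|p_t\|_2)$ and suppose that $tN\le\theta$ with $\theta$ small. Then $\|p\|_2\lesssim1$, $1\lesssim a\le3$, and $\|a\|_2\lesssim1$. From $(a_t,\nabla a)=ka^2(p_t,\nabla p)$ and \eqref{interp} we get
\[
\|a_t\|_2+\|\nabla a\|_2+\|\nabla a\|_{L^\infty}^2\lesssim N .
\]
The function $w=\D p$ vanishes on $\partial\Omega$. Testing with $\D w_t$ gives
\begin{multline*}
\frac12\ddt\int_\Omega\bigl(w_t^2+a|\nabla w|^2\bigr)+b\int_\Omega a|\nabla w_t|^2\\
=\frac12\int_\Omega a_t|\nabla w|^2+\bigl(\operatorname{div}(w\nabla a)+k\D(ap_t^2),w_t\bigr)-b(w_t\nabla a,\nabla w_t).
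\end{multline*}
The right-hand side is at most $CN^3+\frac b2\int_\Omega a|\nabla w_t|^2$. Hence $N^2+b\|p_t\|_{L^2(H^3)}^2\lesssim R^2+\theta N^2$. The continuity argument of Section~\ref{Sec:Inviscid} now bounds the left-hand side by $CR^2$ on $[0,T]$.

Since $P$ is uniformly bounded on $V^1$, we also have $\|p_{tt}\|_1\lesssim R+b\|p_t\|_3+R\|p_t\|_1$. A subsequence thus converges to a solution, weakly-$\star$ in $\XW$ and strongly in $C([0,T];H^2)\cap C^1([0,T];H^1)$. This solution is $p^{(b)}$. It obeys the same inequalities, and $\|p_t^{(b)}\|_{L^2(H^1)}\le\|\phi\|_X\lesssim1$ completes the bound.
\end{proof}

\begin{remark}
Theorem~\ref{Thm:West} contains \cite[Theorems~4.1 and~5.1]{KN}. Let $\delta^2=\|\nabla p_0\|^2+\|p_1\|^2$ and $D^2=\|\nabla\D p_0\|^2+\|\D p_1\|^2$. The hypotheses there restrict $b$ to a fixed bounded interval, give $|kp_0|\le\frac12$, bound $k^2\delta D$ by a fixed constant, and imply
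\[
C_5e^{C_6T}k^2T\bigl(\|p_0\|_3^2+\|p_1\|_2^2\bigr)<1,
\]
where the existence of suitable $C_5,C_6>0$ is part of the claim. For $k\neq0$, apply Theorem~\ref{Thm:West} to $kp$, which solves \eqref{West} with $k=1$. Since $\|\D p_0\|^2+\|\nabla p_1\|^2\le\delta D$, we can take $M$ to be a fixed multiple of $1+T$. Also $RT\le(2T/C_5)^{1/2}e^{-C_6T/2}$. Our smallness threshold is the reciprocal of a polynomial in $M$, so it is met for every $T$ once $C_5$ is large. For $k=0$ the equation is linear and the data can be rescaled.
\end{remark}

\section{The inviscid limit for the Kuznetsov equation}\label{Sec:Kuz}

\begin{theorem}\label{Thm:Kuz}
For all $\delta,\bar b>0$ there exist $T,C>0$ with the following property. Let $(\psi_0,\psi_1)\in V^4\times V^3$ satisfy $\|\psi_0\|_4+\|\psi_1\|_3\le\delta$, $1-\kappa\psi_1\ge\frac12$, and
\begin{equation}\label{compat}
\psi_2=\psi_3=0\quad\text{on }\partial\Omega,
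\end{equation}
with $\psi_2,\psi_3$ from \eqref{psi23}. Then \eqref{Kuz} with these data has a unique solution $\psi^{(0)}\in X_0$ for $b=0$ and a unique solution $\psi^{(b)}\in X$ for $0<b\le\bar b$. Moreover, $\|\psi^{(b)}\|_X\le C$ and
\[
\|\psi^{(b)}-\psi^{(0)}\|_\E+\|\psi_t^{(b)}-\psi_t^{(0)}\|_\E\le Cb .
\]
Any prescribed $T$ is admissible if $\delta$ is sufficiently small.
\end{theorem}

\begin{proof}
By \eqref{psi23} and \eqref{prod}, $\|\psi_2\|_2+\|\psi_3\|_1$ is bounded by a polynomial in $\delta$ that vanishes at $\delta=0$. So \eqref{A} holds with some $M\ge\bar b$, and $RT$ is small if $T$ or $\delta$ is small enough. Apply Propositions~\ref{Prop:Inviscid} and~\ref{Prop:Error} with $\lambda=0$.
\end{proof}

In \cite[Theorems~6.1 and~7.1]{KN}, the data lie in $H^4_\diamondsuit\times H^3_\diamondsuit$ and are small in $H^2\times H^2$, which gives $1-\kappa\psi_1\ge\frac12$. The solutions compared there, including the inviscid one, belong to
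\[
\XK=H^3(V^1)\cap W^{2,\infty}(V^2)\cap W^{1,\infty}(H^3_\diamondsuit)\cap L^\infty(H^4_\diamondsuit)\ \subset\ X_0 .
\]
Condition \eqref{compat} is not listed there, but it is forced.

\begin{proposition}\label{Prop:Compat}
Let $(\psi_0,\psi_1)\in H^4_\diamondsuit\times H^3_\diamondsuit$ with $1-\kappa\psi_1\ge\frac12$. Then \eqref{compat} holds if $\sigma=0$. It also holds whenever the inviscid problem has a solution in $\XK$ for some $T>0$.
\end{proposition}

\begin{proof}
The case $\sigma=0$ can be read off from \eqref{psi23}. If $\psi\in\XK$ is an inviscid solution, then $(\psi,\psi_t,\psi_{tt})$ is continuous with values in $V^3\times V^2\times V^1$. Thus $\psi_2=\psi_{tt}(0)\in V^1$. Next,
\[
\psi_{ttt}=(1-\kappa\psi_t)^{-1}\bigl(\D\psi_t+\kappa\psi_{tt}^2+\sigma|\nabla\psi_t|^2+\sigma\nabla\psi\cdot\nabla\psi_{tt}\bigr).
\]
The right-hand side is continuous in $L^2$, essentially bounded in $H^1$, and equal to $\psi_3$ at $t=0$. The left-hand side lies in $V^1$ for a.e.\ $t$. So $\psi_3$ is a weak $H^1$ limit of elements of $V^1$, and $\psi_3\in V^1$.
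\end{proof}

By Proposition~\ref{Prop:Compat} and uniqueness, Theorem~\ref{Thm:Kuz} gives the conclusion of \cite[Theorem~7.1]{KN} for all data for which the solutions in that theorem exist.

\begin{remark}
We claim nothing for data violating \eqref{compat}, and we claim no $\XK$ bound. In both respects \cite[Theorem~6.1]{KN} fails as stated. On $\Omega=(0,\pi)$, the data $\psi_0=\psi_1=\delta\sin x$ satisfy its hypotheses for small $\delta>0$, yet $\psi_2=\sigma\delta^2$ at $x=0$. For $\sigma\neq0$ there is therefore no inviscid solution in $\XK$. The proof of \cite[Proposition~6.1]{KN} infers from the equation that the gradient terms vanish on $\partial\Omega$, but the Galerkin approximations satisfy only the projected equation. Also, for $b>0$ a solution in $\XK$ has $b\D\psi_t\in L^\infty(H^2)$ by the equation. This forces $\D\psi_1\in H^2$, which does not follow from $\psi_1\in H^3_\diamondsuit$.
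\end{remark}

\section*{Conclusion}

The linear rate in the inviscid limit requires high regularity of the inviscid solution only. Once that solution is available, the interpolation bound \eqref{key} closes a low-order estimate for the scaled error, uniformly in $b$. This gives existence and the rate for both acoustic models. For short times, the only restriction on the size of the data is non-degeneracy at $t=0$.

\begin{thebibliography}{99}

\bibitem{DH} C.~M. Dafermos and W.~J. Hrusa, \emph{Energy methods for quasilinear hyperbolic initial-boundary value problems. Applications to elastodynamics}, Arch. Rational Mech. Anal. 87 (1985), 267--292.

\bibitem{DGS} W.~D\"orfler, H.~Gerner, and R.~Schnaubelt, \emph{Local well-posedness of a quasilinear wave equation}, Appl. Anal. 95 (2016), 2110--2123.

\bibitem{DN} B.~D\"orich and V.~Nikoli\'c, \emph{Robust fully discrete error bounds for the Kuznetsov equation in the inviscid limit}, arXiv:2401.06492.

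\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{GG} E.~Grenier and O.~Gu\`es, \emph{Boundary layers for viscous perturbations of noncharacteristic quasilinear hyperbolic problems}, J. Differential Equations 143 (1998), 110--146.

\bibitem{KL} B.~Kaltenbacher and I.~Lasiecka, \emph{Global existence and exponential decay rates for the Westervelt equation}, Discrete Contin. Dyn. Syst. Ser. S 2 (2009), 503--523.

\bibitem{KMN1} B.~Kaltenbacher, M.~Meliani, and V.~Nikoli\'c, \emph{Limiting behavior of quasilinear wave equations with fractional-type dissipation}, Adv. Nonlinear Stud. 24 (2024), 748--774.

\bibitem{KMN2} B.~Kaltenbacher, M.~Meliani, and V.~Nikoli\'c, \emph{The Kuznetsov and Blackstock equations of nonlinear acoustics with nonlocal-in-time dissipation}, arXiv:2308.10580.

\bibitem{KN} B.~Kaltenbacher and V.~Nikoli\'c, \emph{Parabolic approximation of quasilinear wave equations with applications in nonlinear acoustics}, SIAM J. Math. Anal. 54 (2022); arXiv:2011.07360.

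\bibitem{MU} K.~Mizohata and S.~Ukai, \emph{The global existence of small amplitude solutions to the nonlinear acoustic wave equation}, J. Math. Kyoto Univ. 33 (1993), 505--522.

\bibitem{Sh} R.~E. Showalter, \emph{Regularization and approximation of second order evolution equations}, SIAM J. Math. Anal. 7 (1976), 461--472.

\bibitem{St} G.~Strang, \emph{Accurate partial difference methods. II. Non-linear problems}, Numer. Math. 6 (1964), 37--46.

\end{thebibliography}

\end{document}
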